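\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumitem,tikz-cd}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\op}{{\mathrm{op}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\DblCat}{\mathsf{DblCat}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\Sd}{\mathrm{Sd}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\yo}{\mathsf{y}}
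\newcommand{\lt}{\mathtt{L}}
\newcommand{\rt}{\mathtt{R}}
\DeclareMathOperator{\colim}{colim}
\newlist{rome}{enumerate}{2}
\setlist[rome]{label=(\roman*),leftmargin=0.85cm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title{Categorical and double categorical models of $(\infty,n)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guetta--Moser showed that double categories model $(\infty,1)$-categories. We determine all the presentable homotopy theories that double categories can model: they are those in which every non-initial object receives a map from the terminal object. Moreover, each of them is already presented by a left proper, combinatorial model structure on the category of small categories. In particular, both categories and double categories model $(\infty,n)$-categories for every $n$, as well as spectra. We also extend the comparison of Guetta--Moser through the canonical nerve to all dimensions, using $(n+1)$-fold categories or internal categories to strict $n$-categories.
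\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A homotopy theory whose objects carry infinitely many coherences can sometimes be presented by strict algebraic structures of low dimension. The basic example is due to Thomason \cite{Thomason}, who endowed the category $\Cat$ of small categories with a model structure presenting the homotopy theory of spaces. Analogous models of spaces are given by posets \cite{Raptis}, by $n$-fold categories \cite{FP}, by $2$-categories \cite{AM} and, according to a recent preprint \cite{OpenAI}, by strict $n$-categories for all $1\leq n\leq\infty$. Cisinski \cite{Cisinski} showed that the combinatorial left Bousfield localizations of spaces can be presented on $\Cat$ as well.

The known strict models of \emph{$(\infty,1)$-categories} use more structure than that of a category. Barwick--Kan \cite{BK} add a subcategory of weak equivalences, Horel \cite{Horel} works with internal categories to the category $\sSet$ of simplicial sets, and Pavlov \cite{Pavlov} works with $2$-categories. Our starting point is the theorem of Guetta--Moser \cite[Theorem A]{GM}, which builds on \cite{FPP}. It provides a model structure on the category $\DblCat$ of double categories for which the double nerve $\bN\colon\DblCat\to\sSet^{\Delta^\op}$ is an equivalence of homotopy theories with the complete Segal spaces of \cite{Rezk}.

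For \emph{$(\infty,n)$-categories}, the amount of structure in the available strict models grows with $n$. Barwick--Kan \cite{BKn} use $n$-relative categories, and Caviglia--Horel \cite{CH} use strict $n$-categories or $n$-fold categories internal to $\sSet$. This suggests asking how far one can go with double categories alone, and whether their second direction is needed at all.

Our main result answers both questions. We call a map from the terminal object to an object $X$ a \emph{point} of $X$, and we say that a model category \emph{presents} an $\infty$-category $\cC$ if its localization at the weak equivalences is equivalent to $\cC$. The following is proven in Section~\ref{sec:main}.

\begin{theoremA}\label{thmA}
For a presentable $\infty$-category $\cC$, the following are equivalent:
\begin{rome}
\item every object of $\cC$ is initial or has a point,
\item $\cC$ is presented by a model structure on $\DblCat$,
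\item $\cC$ is presented by a model structure on $\Cat$.
\end{rome}
When they hold, these model structures can be chosen left proper and combinatorial. In particular, for every $0\leq n\leq\infty$, both $\Cat$ and $\DblCat$ admit a model structure presenting the homotopy theory of $(\infty,n)$-categories.
\end{theoremA}

Condition (i) is necessary because a non-empty category or double category has an object. The theorem says that there is no other obstruction. For instance, it applies to every pointed presentable $\infty$-category, so that $\Cat$ also carries a model structure for spectra.

The model structures of Theorem~\ref{thmA} depend on choices, and their weak equivalences are not detected by the usual nerves. If the dimension of the strict objects is allowed to grow, then the comparison can still be made by the canonical nerve. This is the content of our second result, proven in Section~\ref{sec:nerve}, whose case $n=1$ is \cite[Theorem A]{GM}.

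\begin{theoremA}\label{thmB}
There are left proper, combinatorial model structures on the category $\Cat^{(n+1)}$ of $(n+1)$-fold categories, for $1\leq n<\infty$, and on the category $\Cat(n\Cat)$ of internal categories to strict $n$-categories, for $1\leq n\leq\infty$, for which the canonical inclusions
\[ \bN\colon\Cat^{(n+1)}\to\sSet^{(\Delta^n)^\op}\quad\text{and}\quad\bN\colon\Cat(n\Cat)\to\sSet^{\Theta_n^\op} \]
induce equivalences of homotopy theories with $n$-fold complete Segal spaces and with complete Segal $\Theta_n$-spaces, respectively.
\end{theoremA}

In fact, we prove this for every structure covered by the assumptions of \cite{CH}, including operads, and also with internal posets in place of internal categories.

\subsection*{Overview of the proof of Theorem~\ref{thmA}}

We follow the idea of Dwyer--Kan \cite{DK} of detecting weak equivalences by mapping out of a family of test objects. It was combined with Thomason's model structure in \cite{BMOOPY,Gu}. There, every natural transformation is a homotopy, which would force a connected category to have a connected space of points. We therefore replace the interval $[1]$ by the category freely generated by a \emph{retraction}.

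There are three steps. In Section~\ref{sec:cyl}, we isolate a class of categories, called \emph{archimedean}, such that a functor from one of them to a double mapping cylinder always lands in one of the two halves. We deduce that a full subcategory $\sA\subseteq\Cat$ of archimedean categories without non-trivial retractions gives a model structure on $\Cat$ for every accessible localization of the $\infty$-category $\cP(\sA)$ of presheaves of spaces. In Section~\ref{sec:rigid}, we realize in this way the categories $\sB^+$ obtained from a suitably labelled small category $\sB$ by adjoining constant maps. These cannot be avoided, as $\sA$ contains the constant functors. In Section~\ref{sec:main}, we show that every $\cC$ satisfying~(i) is an accessible localization of some $\cP(\sB^+)$.

\section{Model categorical preliminaries}

This section collects the two tools that produce our model structures. In Section~\ref{sec:criterion}, we derive from Smith's theorem a criterion for a right adjoint to create a model structure and to induce an equivalence of homotopy theories. In Section~\ref{sec:corefl}, we recall how to lift a model structure along a colimit-preserving coreflection.

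\subsection{Created model structures}\label{sec:criterion}

\begin{notation}
We write $\sM_\infty$ for the underlying $\infty$-category of a model category $\sM$, and $\yo$ for Yoneda embeddings. Given a small category $\sA$ and a set $S$ of maps in $\sSet^{\sA^\op}$, we write $\sSet^{\sA^\op}_S$ for the left Bousfield localization at $S$ of the projective model structure, and we call its weak equivalences \emph{$S$-equivalences}. For $S=\emptyset$ it presents $\cP(\sA)$, and every accessible localization of $\cP(\sA)$ is presented by some $\sSet^{\sA^\op}_S$; see \cite[\S5.5.4 and \S A.3.7]{HTT}. Homotopy pushouts of simplicial presheaves are always meant levelwise.

Given a set $I$ of maps in a locally presentable category, an \emph{$I$-cofibration} is a retract of a transfinite composite of pushouts of maps in $I$.
\end{notation}

The following theorem is due to Smith; see \cite[Theorem 1.7 and Proposition 1.15]{Beke}.

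\begin{theorem}\label{smith}
Let $\sK$ be a locally presentable category and $I$ be a set of maps in $\sK$. Let $W$ be an accessible and accessibly embedded full subcategory of the arrow category of $\sK$, closed under retracts and satisfying $2$-out-of-$3$. Suppose that every map with the right lifting property against $I$ is in $W$, and that the $I$-cofibrations in $W$ are closed under pushouts and transfinite composites. Then $W$ and the $I$-cofibrations are the weak equivalences and cofibrations of a combinatorial model structure on $\sK$.
\end{theorem}

The existence part of the next result is a standard use of this theorem, in the manner of \cite[\S A.2.6]{HTT}.

\begin{prop}\label{criterion}
Let $\sK$ be a locally presentable category, $U\colon\sK\to\sSet^{\sA^\op}$ be a functor with a left adjoint $F$, and $I$ be a set of maps in $\sK$. Suppose that
\begin{rome}
\item $U$ sends maps with the right lifting property against $I$ to levelwise weak equivalences,
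\item $U$ sends every pushout square along a map in $I$ to a homotopy pushout,
\item $U$ preserves coproducts, and transfinite composites of $I$-cofibrations,
\item the unit at $\yo(a)\times\Delta[k]$ is a levelwise weak equivalence, for all $a\in\sA$ and $k\geq0$.
\end{rome}
Then, for every set $S$ of maps in $\sSet^{\sA^\op}$, there is a left proper, combinatorial model structure $\sK_S$ on $\sK$ whose cofibrations are the $I$-cofibrations and whose weak equivalences are the maps sent by $U$ to $S$-equivalences. Moreover, $U$ induces an equivalence $(\sK_S)_\infty\simeq(\sSet^{\sA^\op}_S)_\infty$.
\end{prop}

\begin{proof}
Call an $I$-cofibration \emph{flat} if $U$ sends every pushout square along it to a homotopy pushout. Flat maps are closed under pushouts and composites by the pasting law. They are closed under retracts, since homotopy pushouts are. They are closed under transfinite composites by (iii), since homotopy pushouts of simplicial sets are stable under filtered colimits. So every $I$-cofibration is flat by (ii).

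Let $W$ be the preimage under $U$ of the $S$-equivalences. It is accessible and accessibly embedded, being the preimage of the weak equivalences of a combinatorial model category under an accessible functor \cite[\S A.2.6]{HTT}. The $S$-equivalences are stable under homotopy cobase change and transfinite composition. By flatness and (iii), the $I$-cofibrations in $W$ are thus closed under pushouts and transfinite composites. Together with (i), this shows that Theorem~\ref{smith} applies. Flatness also gives left properness.

It suffices to prove the last claim for $S=\emptyset$, since the general case follows by inverting corresponding classes of maps on both sides. Write $\gamma\colon\sK\to\sK_\infty$ for the localization and $U_\infty\colon\sK_\infty\to\cP(\sA)$ for the induced functor, which is conservative. The $\infty$-category $\sK_\infty$ is cocomplete. Its coproducts and pushouts are computed by coproducts of cofibrant objects and by pushouts of cofibrant objects along cofibrations \cite[\S1.3.4]{HA}. By (iii) and flatness, $U_\infty$ therefore preserves colimits.

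Define $T\colon\sA\times\Delta\to\sK$ by $T(a,[k])=F(\yo(a)\times\Delta[k])$, so that $UX=\sK(T-,X)$. Let $L\colon\cP(\sA)\to\sK_\infty$ be the colimit-preserving extension of $\gamma T(-,[0])$. By (iv), we have $U_\infty L\simeq\id$. Again by (iv), the maps $T(a,[k])\to T(a,[0])$ are weak equivalences. Hence the colimit-preserving extension of $\gamma T$ is the composite of $L$ with the geometric realization $\cP(\sA\times\Delta)\to\cP(\sA)$. It follows that the left Kan extension of $\gamma T$ along $T$ is $LU_\infty\gamma$, and we get a natural transformation $\varepsilon\colon LU_\infty\gamma\Rightarrow\gamma$. By (iv), the map $U_\infty\varepsilon_X$ is identified with the canonical map
\[ \colim_{\,T(a,[k])\to X}\ \yo(a)\times\Delta[k]\longrightarrow UX \]
in $\cP(\sA)$. This is the realization of the equivalence expressing $UX\in\cP(\sA\times\Delta)$ as a colimit of representables. As $U_\infty$ is conservative, $\varepsilon$ is an equivalence, and so $LU_\infty\simeq\id$.
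\end{proof}

\subsection{Coreflections}\label{sec:corefl}

The existence statement below is a case of the criterion of Drummond-Cole--Hackney \cite{DCH}.

\begin{lemma}\label{corefl}
Let $\sM$ be a left proper, combinatorial model category, $\sK$ be a locally presentable category, and $V\colon\sK\to\sM$ be a colimit-preserving functor with a fully faithful left adjoint $H$. Then the right-induced model structure on $\sK$ exists and is left proper and combinatorial, and $H\dashv V$ is a Quillen equivalence.
\end{lemma}

\begin{proof}
Let $I$ and $J$ be sets of generating cofibrations and trivial cofibrations of $\sM$. As $VH\cong\id$ and $V$ preserves colimits, it sends $H(J)$-cofibrations to trivial cofibrations, and the model structure exists by \cite[Theorem 11.3.2]{Hirschhorn}. Likewise $V$ sends $H(I)$-cofibrations to cofibrations, which gives left properness. Since the unit is invertible and $V$ creates weak equivalences, we have a Quillen equivalence.
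\end{proof}

\section{Mapping cylinders and model structures on \texorpdfstring{$\Cat$}{Cat}}\label{sec:cyl}

In this section, we attach model structures on $\Cat$ to suitable families of test categories. We introduce the relevant nerves in Section~\ref{sec:Gnerve} and describe the associated mapping cylinders in Section~\ref{sec:mapcyl}. The technical results on archimedean categories are proven in Section~\ref{sec:arch}, and the model structures are constructed in Section~\ref{sec:MS}.

\subsection{Nerves built from retractions}\label{sec:Gnerve}

\begin{defn}
For $k\geq0$, let $E_k$ be the category with objects $0,\ldots,k$, whose morphisms $i\to j$ are the integers $0\leq l\leq\min(i,j)$, composed by taking the minimum. The identity of $i$ is the integer $i$. An order-preserving map acts on objects and on morphisms, making $E_\bullet$ a cosimplicial category. Given a small category $G$, the \textbf{$G$-nerve} of a small category $X$ is the simplicial set
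\[ N_GX\colon[k]\mapsto\Cat(G\times E_k,X). \]
\end{defn}

The category $E\coloneqq E_1$ is generated by $\sigma\colon0\to1$ and $\tau\colon1\to0$ subject to $\tau\sigma=\id_0$. Note also that the minimum defines a functor $\min\colon E_k\times E_k\to E_k$. It restricts to the constant functor at $0$ on $E_k\times\{0\}$ and to the identity on $E_k\times\{k\}$.

\begin{defn}
A category is \textbf{retraction-free} if a composite $vu$ is an identity only when $u$ and $v$ are identities.
\end{defn}

\begin{lemma}\label{basic}
Let $G$ be a small category.
\begin{rome}
\item The restrictions of a functor $X\times E\to Y$ to $X\times\{0\}$ and $X\times\{1\}$ have homotopic $G$-nerves.
\item The simplicial set $N_GE_k$ is contractible.
\item If $X$ is retraction-free, then $N_GX$ is the discrete simplicial set $\Cat(G,X)$.
\end{rome}
\end{lemma}

\begin{proof}
The functor $N_G$ preserves products, and the projection $G\times E\to E$ is an edge of $N_GE$ joining the two constant functors. This gives (i), and (ii) follows by restricting $\min$ along the functor $E\to E_k$ induced by $0\mapsto0$, $1\mapsto k$. For (iii), every morphism $l\colon i\to j$ of $E_k$ occurs in a factorization $0\to i\to j\to0$ of $\id_0$. So a functor $G\times E_k\to X$ sends all morphisms $(\id,l)$ to identities, and factors through the projection to $G$.
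\end{proof}

\subsection{Mapping cylinders}\label{sec:mapcyl}

\begin{defn}
The \textbf{mapping cylinder} of a functor $f\colon C\to X$ is the pushout
\[ \Cyl(f)\coloneqq X\amalg_{C\times\{0\}}(C\times E). \]
It receives a functor from $C\cong C\times\{1\}$, and has a projection $\rho\colon\Cyl(f)\to X$ restricting to $\id_X$ and to $f$. Given a second functor $g\colon C\to Y$, the \textbf{double mapping cylinder} is
\[ M(f,g)\coloneqq\Cyl(f)\amalg_C\Cyl(g). \]
\end{defn}

\begin{lemma}\label{cyl}
The category $\Cyl(f)$ has as objects those of $X$ and those of $C$, and
\[ \Cyl(f)(z,z')=X(\rho z,\rho z')\amalg C(z,z'), \]
where the second summand is present only if $z,z'\in C$. Two morphisms of $C$ compose in $C$. Any other pair is composed by applying $\rho$, and its composite lies in the first summand.

Moreover, for every $G$, the functors $X\to\Cyl(f)$ and $\rho$ induce weak equivalences on $G$-nerves.
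\end{lemma}

\begin{proof}
A functor out of $\Cyl(f)$ consists of functors $H_0$ on $X$ and $H_1$ on $C$, with natural transformations $\sigma\colon H_0f\Rightarrow H_1$ and $\tau\colon H_1\Rightarrow H_0f$ such that $\tau\sigma=\id$. The category in the statement carries such data, with $\sigma_c$ and $\tau_c$ given by $\id_{fc}$. It is universal: setting $\sigma_x=\tau_x=\id$ for $x\in X$, a morphism $\xi\in X(\rho z,\rho z')$ has to be sent to $\sigma_{z'}H_0(\xi)\tau_z$, and this is functorial by naturality and the relation $\tau\sigma=\id$.

Since $-\times E$ preserves pushouts, the functor $\min\colon E\times E\to E$ induces a functor $\Cyl(f)\times E\to\Cyl(f)$. Its two restrictions are the composite of $\rho$ with the inclusion of $X$, and the identity. We conclude by Lemma~\ref{basic}(i).
\end{proof}

We call the morphisms in the first summand \emph{outer}. A morphism of $M(f,g)$ may pass many times from one half to the other, and we record this by a word.

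\begin{notation}
Let $\Pi$ be the monoid freely generated by two idempotents $\lt$ and $\rt$. Consider the category with objects $1,\lt,\rt$ whose morphisms $e\to e'$ are the $w\in\Pi$ with $e'we=w$. Let $\chi$ be the functor from $M(f,g)$ to this category which sends the morphisms of $C$ to $1$, the outer morphisms of $\Cyl(f)$ to $\lt$, and those of $\Cyl(g)$ to $\rt$. Note that a letter occurs in a product in $\Pi$ if and only if it occurs in one of the factors.
\end{notation}

\begin{lemma}\label{halves}
The categories $\Cyl(f)$ and $\Cyl(g)$ are subcategories of $M(f,g)$ with intersection $C$. A morphism $u$ lies in $\Cyl(f)$ if and only if $\rt$ does not occur in $\chi(u)$, and it lies in $\Cyl(g)$ if and only if $\lt$ does not occur in $\chi(u)$.
\end{lemma}

\begin{proof}
Let $Z$ be obtained from $\Cyl(f)$ by adjoining a zero object, and hence a new zero morphism between any two objects. By Lemma~\ref{cyl}, there is a functor $\Cyl(g)\to Z$ which is the identity on $C$, sends the objects of $Y$ to the zero object, and sends outer morphisms to zero morphisms. So the inclusion $\Cyl(f)\to Z$ factors through $M(f,g)$, and $\Cyl(f)\to M(f,g)$ is injective on objects and morphisms.

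Every morphism $u$ of $M(f,g)$ is a composite of morphisms of the two cylinders. If $\rt$ does not occur in $\chi(u)$, then no factor is an outer morphism of $\Cyl(g)$, and so $u$ lies in $\Cyl(f)$. The converse is clear, and the case of $\Cyl(g)$ is symmetric. Finally, a morphism in both cylinders has $\chi(u)=1$, so it is not outer and lies in $C$.
\end{proof}

\begin{notation}
For $g\colon C\to Y$, we set $M(g)\coloneqq M(\id_C,g)$. Then $g$ factors as
\[ C\xrightarrow{\ j_g\ }M(g)\xrightarrow{\ \pi_g\ }Y, \]
where $j_g$ is the inclusion of $C\times\{0\}\subseteq\Cyl(\id_C)$ and $\pi_g$ is induced by the projections. The pushout of $j_g$ along a functor $f\colon C\to X$ is the inclusion $X\to M(f,g)$.
\end{notation}

\subsection{Archimedean categories}\label{sec:arch}

We say that a morphism $u$ is a \emph{factor} of a morphism $w$ if $w=u''uu'$ for some $u'$ and $u''$.

\begin{defn}
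A small category $G$ is \textbf{archimedean} if it has finitely many objects and has an endomorphism $\omega$ such that
\begin{rome}
\item every morphism of $G$ is a factor of a power of $\omega$,
\item for every $m\geq1$, the morphism $\omega^{m+1}$ is the $m$-th power of an endomorphism.
\end{rome}
\end{defn}

\begin{rem}\label{archprod}
The terminal category is archimedean, and every archimedean category is connected. If $G$ is archimedean, then so is $G\times E_k$, with endomorphism $(\omega,\id_0)$, because every morphism of $E_k$ is a factor of $\id_0$.
\end{rem}

\begin{prop}\label{MV}
Let $G$ be archimedean. For all functors $f\colon C\to X$ and $g\colon C\to Y$, we have
\[ N_GM(f,g)=N_G\Cyl(f)\amalg_{N_GC}N_G\Cyl(g), \]
and this is a homotopy pushout.
\end{prop}

\begin{proof}
By Lemma~\ref{halves} and Remark~\ref{archprod}, it is enough to show that every functor $\varphi\colon G\to M(f,g)$ from an archimedean category lands in one of the two cylinders.

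For a word $w=w_1\cdots w_k$ in $\Pi$, let $\nu(w)$ be the number of $i\in\bZ/k$ with $w_i=\lt$ and $w_{i+1}=\rt$, and set $\nu(1)=0$. This number is unchanged by doubling a letter, so it is well defined on $\Pi$. We have $\nu(w^m)=m\nu(w)$, and $\nu(w)=0$ exactly when at most one of the two letters occurs in $w$.

Now take $w=\chi\varphi(\omega)$. By (ii), every $m\geq1$ divides $(m+1)\nu(w)$, and hence divides $\nu(w)$. So $\nu(w)=0$, and one of the letters, say $\rt$, does not occur in $w$. By (i), it does not occur in $\chi\varphi(u)$ for any morphism $u$ of $G$. Hence $\varphi$ lands in $\Cyl(f)$.
\end{proof}

\begin{prop}\label{collar}
Let $G$ be archimedean and $g\colon C\to Y$ be a functor. Then $N_G\pi_g$ is a weak equivalence, and $N_G$ sends every pushout square along $j_g$ to a homotopy pushout.
\end{prop}

\begin{proof}
Given $f\colon C\to X$, consider the following diagram of pushout squares.
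\[\begin{tikzcd}
& C\ar[r,"f"]\ar[d,"0"'] & X\ar[d]\\
C\ar[r,"1"]\ar[d] & \Cyl(\id_C)\ar[r]\ar[d] & \Cyl(f)\ar[d]\\
\Cyl(g)\ar[r] & M(g)\ar[r] & M(f,g)
\end{tikzcd}\]
We apply $N_G$. The lower left square and the lower rectangle become homotopy pushouts by Proposition~\ref{MV}, and hence so does the lower right square. The upper square also does, as its vertical maps become weak equivalences by Lemma~\ref{cyl}. Pasting the two right-hand squares proves the second claim.

The functor labelled $1$ is a section of $\rho$, so it becomes a weak equivalence. By the lower left square, the same holds for $\Cyl(g)\to M(g)$. Its composite with $\pi_g$ is $\rho\colon\Cyl(g)\to Y$, and the first claim follows by $2$-out-of-$3$.
\end{proof}

The archimedean categories that we will use are not finitely presentable. The next notion shows that their nerves nevertheless preserve the transfinite composites that we need.

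\begin{defn}
An inclusion of a subcategory $X\subseteq X'$ is \textbf{unitary} if, for all objects $x,x',x''\in X$ and all morphisms $u\colon x\to x'$ and $v\colon x'\to x''$ in $X'$ with $vu\in X$, we have $u,v\in X$.
\end{defn}

\begin{lemma}\label{unitary}
Let $I$ be a set of functors of the form $j_g$. Then every $I$-cofibration is unitary. If $G$ is archimedean, then $N_G$ preserves transfinite composites of unitary inclusions.
\end{lemma}

\begin{proof}
As $X$ is full in $\Cyl(f)$, Lemma~\ref{halves} shows that a morphism $u$ of $M(f,g)$ between objects of $X$ lies in $X$ if and only if $\rt$ does not occur in $\chi(u)$. So $X\subseteq M(f,g)$ is unitary. It follows from the definition that unitary inclusions are closed under retracts and composites. They are also closed under transfinite composites, since the colimit of a chain of inclusions is its union. This proves the first claim.

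Let $X_\lambda=\bigcup_{\alpha<\lambda}X_\alpha$ be a transfinite composite of unitary inclusions. By Remark~\ref{archprod}, it suffices to see that every functor $\varphi\colon G\to X_\lambda$ lands in some $X_\alpha$. Choose $\alpha$ such that $X_\alpha$ contains $\varphi(\omega)$ and the finitely many objects in the image of $\varphi$. Every morphism $u$ of $G$ satisfies $\omega^m=u''uu'$ for some $m$, $u'$, and $u''$. Using twice that $X_\alpha\subseteq X_\lambda$ is unitary, we get $\varphi(u)\in X_\alpha$.
\end{proof}

\subsection{The model structures}\label{sec:MS}

\begin{theorem}\label{MSCat}
Let $\sA$ be a small category and $G\colon\sA\to\Cat$ be a fully faithful functor whose values are archimedean and retraction-free. For every set $S$ of maps in $\sSet^{\sA^\op}$, there is a left proper, combinatorial model structure on $\Cat$ such that the functor
\[ U\colon\Cat\to\sSet^{\sA^\op}_S,\quad X\mapsto\big(a\mapsto N_{G(a)}X\big) \]
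creates the weak equivalences and induces an equivalence of underlying $\infty$-categories.
\end{theorem}

\begin{proof}
The functor $U$ has a left adjoint $F$ with $F(\yo(a)\times\Delta[k])=G(a)\times E_k$. Let $I$ be the set of functors $j_g$ with $g=F(\yo(a)\times h)$, where $a\in\sA$ and $h$ runs over the maps between finite simplicial sets, up to isomorphism. We check the conditions of Proposition~\ref{criterion}.

Condition (ii) is Proposition~\ref{collar}. Condition (iii) follows from Lemma~\ref{unitary} and the connectedness of $G(a)\times E_k$. By Lemma~\ref{basic} and the full faithfulness of $G$, we have $U(G(a)\times E_k)\cong\yo(a)\times UE_k$ with $UE_k$ levelwise contractible, which gives (iv).

For (i), let $p$ have the right lifting property against $I$, and fix $a\in\sA$. Let $h$ be a map between finite simplicial sets. A morphism of arrows $h\to N_{G(a)}p$ transposes to a morphism $(u,v)\colon g\to p$, where $g=F(\yo(a)\times h)$. By the lifting property, there is a functor $w$ with $wj_g=u$ and $pw=v\pi_g$. So $(u,v)$ factors as
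\[ g\xrightarrow{(j_g,\id)}\pi_g\xrightarrow{(w,v)}p, \]
and $h\to N_{G(a)}p$ factors through $N_{G(a)}\pi_g$, which is a weak equivalence by Proposition~\ref{collar}. Every element of $\pi_0$ or of a homotopy group of a simplicial set is carried by a finite simplicial subset, and so is every equality between two such elements. Hence $N_{G(a)}p$ is bijective on $\pi_0$ and on all homotopy groups.
\end{proof}

\begin{rem}
By Proposition~\ref{MV}, the category $M(f,g)$ is a homotopy pushout of $f$ and $g$ in each of these model structures, with no cofibrancy assumption.
\end{rem}

\section{Rigid families of categories}\label{sec:rigid}

We now construct full subcategories of $\Cat$ to which Theorem~\ref{MSCat} applies. We state the result in Section~\ref{sec:labelled}, define the categories in Section~\ref{sec:constr}, and determine all functors between them in Section~\ref{sec:full}.

\subsection{Labelled categories}\label{sec:labelled}

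We use $\Lambda\coloneqq\{4,5,6,\ldots\}$ as a set of labels.

\begin{defn}
A \textbf{labelled category} is a small category $\sB$ with a finite non-empty subset $\Lambda_b\subseteq\Lambda$ for each object $b$, such that $\Lambda_a\subseteq\Lambda_b$ whenever there is a morphism $a\to b$.

The category $\sB^+$ has the objects of $\sB$ and a further object $*$, for which we set $\Lambda_*\coloneqq\{0\}$. Its morphisms are given by
\[ \sB^+(a,b)\coloneqq\sB(a,b)\amalg\{c_s\mid s\in\Lambda_b\}, \]
where the first summand is empty if $a$ or $b$ is $*$. Composition extends that of $\sB$ by $c_su=c_s$ for all $u$ in $\sB^+$, and $uc_s=c_s$ for all $u$ in $\sB$. The object $*$ is terminal.
\end{defn}

\begin{theorem}\label{embedding}
For every labelled category $\sB$, there is a fully faithful functor $G\colon\sB^+\to\Cat$ whose values are archimedean and retraction-free.
\end{theorem}

Embeddings which are full up to constant maps are a classical subject \cite{PT}, and the idea of encoding a graph in the relations of a semigroup goes back to Hedrlín--Lambek \cite{HL}. Here we must in addition prescribe the objects and ensure the archimedean property.

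By a \emph{graph} we mean a set of vertices with a binary relation, and graph morphisms are the maps preserving the relation. The only result that we use from this theory is the following theorem of Hedrlín, Pultr, and Vopěnka; see \cite{PT}, or apply \cite[Theorem 2.65]{AR} to a presheaf category.

\begin{theorem}\label{graphs}
Every small category admits a fully faithful functor to the category of graphs.
\end{theorem}

\subsection{The construction}\label{sec:constr}

We fix a labelled category $\sB$, a fully faithful functor $\Phi$ from $\sB$ to graphs, and distinct prime numbers $p_n>n^2$ for $n\geq3$. Note that $(2n+2)/p_n<1$.

\begin{defn}
Let $b\in\sB$. For $n\geq3$, let $\Gamma_n$ be the graph $\Phi(b)$ if $n=3$, and the graph with one vertex and one loop if $n\geq4$. Let $R_n(b)$ be the monoid generated by two letters $x,y$ and by the vertices $v$ of $\Gamma_n$, subject to
\[ vv'=xy\quad\text{for every edge $(v,v')$ of $\Gamma_n$}. \]
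We grade it by
\[ \deg x=\frac{n}{p_n},\qquad\deg v=\frac{n+1}{p_n},\qquad\deg y=\frac{n+2}{p_n}. \]
Let $R(b)\coloneqq\bigoplus_{n\geq3}R_n(b)$ be the monoid of finitely supported families, graded by total degree. We refer to $R_n(b)$ as its \textbf{level $n$}.

The \textbf{truncation} $\overline R(b)$ consists of the elements of $R(b)$ of degree $<1$, together with one symbol $t^r$ of degree $r$ for each rational number $r\geq1$. The product of two elements whose degrees add up to $r$ is their product in $R(b)$ if $r<1$, and is $t^r$ otherwise.
\end{defn}

Then $\overline R(b)$ is a graded monoid in which each $t^r$ is central and only the unit has degree $0$. We also write $t^0$ for the unit. The primes serve to separate the levels, as follows.

\begin{lemma}\label{primes}
Let $\beta\geq1$ be an integer and $w\in R(b)$. If $\deg w<1/\beta$ and $\beta p_n\deg w\in\bZ$, then $w$ lies in level $n$.
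\end{lemma}

\begin{proof}
Write $k_m/p_m$ for the degree of the component of $w$ in level $m$, so that $\beta\deg w=\sum_m\beta k_m/p_m$. Let $m\neq n$. The prime $p_m$ divides neither the denominator of this sum nor that of any term other than the $m$-th. So $\beta k_m/p_m$ is an integer. As it lies in $[0,1)$, it vanishes.
\end{proof}

\begin{defn}
For $b\in\sB$, the category $G(b)$ has $\Lambda_b$ as its set of objects, and
\begin{itemize}[leftmargin=0.6cm]
\item for $s\neq s'$, the morphisms $s\to s'$ are all the elements of $\overline R(b)$,
\item the endomorphisms of $s$ are the $t^r$, and the elements of $R(b)$ of degree $<1$ whose component in level $s$ is trivial.
\end{itemize}
Set $d(s,s')=1$ if $s\neq s'$ and $d(s,s)=0$. The composite of $w\colon s\to s'$ and $w'\colon s'\to s''$ is
\[ w'w\,t^{\,d(s,s')+d(s',s'')-d(s,s'')}\colon s\to s''. \]
The \textbf{length} of $w\colon s\to s'$ is $|w|\coloneqq\deg w+d(s,s')$. We write $e_{ss'}\colon s\to s'$ for the morphism given by the unit of $\overline R(b)$.
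\end{defn}

The exponent above is $0$, $1$, or $2$. It is $2$ when $s=s''\neq s'$, so that such a composite is of the form $t^r$ and is indeed an endomorphism of $s$. Composition is associative since the $t^r$ are central and the exponents telescope. Length is additive under composition, and only the identities $e_{ss}$ have length $0$.

A morphism $u\colon a\to b$ in $\sB$ induces a length-preserving functor $G(u)\colon G(a)\to G(b)$. It is the inclusion $\Lambda_a\subseteq\Lambda_b$ on objects, acts by $\Phi(u)$ on the vertices in level $3$, and fixes the other generators and the $t^r$. We let $G(*)$ be the terminal category $[0]$ and $G(c_s)$ be the constant functor at $s$. This defines a functor $G\colon\sB^+\to\Cat$.

\begin{lemma}\label{Garch}
For $b\in\sB$, the category $G(b)$ is archimedean and retraction-free. It is generated by the morphisms $e_{ss'}$ and, at each object $s$, by the $t^r$ and the generators of the levels $n\neq s$.
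\end{lemma}

\begin{proof}
Additivity of the length shows that $G(b)$ is retraction-free. Pick an object $s_0$ and let $\omega$ be its endomorphism $t^1$. Then $\omega^{m+1}=(t^{(m+1)/m})^m$. A morphism $w\colon s\to s'$ is a factor of the endomorphism $h=e_{s's_0}\,w\,e_{s_0s}$ of $s_0$, and $h\,t^{m-|h|}=\omega^m$ for every integer $m\geq|h|+1$. So $G(b)$ is archimedean.

The listed endomorphisms generate all endomorphisms. For $s\neq s'$, every element of $\overline R(b)$ is a product $w'w$ of an endomorphism $w'$ of $s'$ and an endomorphism $w$ of $s$; in degree $<1$, take for $w'$ the component in level $s$. The corresponding morphism $s\to s'$ is then $w'e_{ss'}w$.
\end{proof}

\subsection{Full faithfulness}\label{sec:full}

\begin{lemma}\label{scale}
Let $a,b\in\sB$. A functor $\varphi\colon G(a)\to G(b)$ is either constant or preserves the length of all endomorphisms.
\end{lemma}

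\begin{proof}
At an object $s$, the map $r\mapsto|\varphi(t^r)|$ is additive on $\bQ_{\geq1}$, so it is multiplication by some rational number $\lambda_s\geq0$. Every endomorphism $w$ of $s$ satisfies $wt^1=t^{|w|+1}$, and so $|\varphi(w)|=\lambda_s|w|$. Since $e_{ss'}t^1=t^1e_{ss'}$, the number $\lambda=\lambda_s$ does not depend on $s$. If $\lambda=0$, then $\varphi$ sends every morphism to an identity, as every morphism is a factor of an endomorphism. In this case $\varphi$ is constant.

Suppose that $\lambda>0$, and let $\beta$ be its denominator. Fix an object $s$ and choose $n>\max(s,2\lambda)$ so large that $\lambda(2n+2)/p_n<1/\beta$. The generators $x,v,y$ of level $n$ are endomorphisms of $s$. By Lemma~\ref{primes}, their images lie in
\[ R_n(b)=\langle x,v,y\mid vv=xy\rangle. \]
The relation $\varphi(v)\varphi(v)=\varphi(x)\varphi(y)$ holds in this monoid, because it has degree $<1$.

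Call $p_n\deg w$ the \emph{weight} of $w\in R_n(b)$. The weights $\lambda n$ and $\lambda(n+1)$ of $\varphi(x)$ and $\varphi(v)$ are integers, so $\lambda$ is an integer. A word with $k$ letters has weight between $kn$ and $k(n+2)$, and these bounds are attained only by $x^k$ and $y^k$. As $n>2\lambda$, we have
\[ (\lambda-1)(n+2)<\lambda n\quad\text{and}\quad\lambda(n+2)<(\lambda+1)n. \]
So words of weight $\lambda n$ or $\lambda(n+2)$ have exactly $\lambda$ letters, and we get $\varphi(x)=x^\lambda$ and $\varphi(y)=y^\lambda$. The only words representing their product are $x^\lambda y^\lambda$ and $x^{\lambda-1}vvy^{\lambda-1}$, since each of them contains exactly one occurrence of $xy$ or $vv$. One of these two words must be the square of a word representing $\varphi(v)$. This forces $\lambda=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{embedding}]
By Lemma~\ref{Garch}, it remains to show that $\sB^+(a,b)\to\Cat(G(a),G(b))$ is bijective. This is clear if $a$ or $b$ is $*$, so let $a,b\in\sB$. The $c_s$ correspond to the constant functors. For $u\in\sB(a,b)$, the functor $G(u)$ is not constant and determines $\Phi(u)$, hence $u$. Now let $\varphi\colon G(a)\to G(b)$ be a non-constant functor. It preserves the length of endomorphisms by Lemma~\ref{scale}, and in particular $\varphi(t^r)=t^r$.

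Let $s$ be an object of $G(a)$ and $n\neq s$ be a level. By Lemma~\ref{primes} with $\beta=1$, the functor $\varphi$ sends the generators of level $n$ at $s$ to elements of level $n$. These have weight $n$, $n+1$, or $n+2$, which is less than $2n$. So $\varphi$ fixes $x$ and $y$, and sends vertices to vertices. In particular, the object $\varphi(s)$ has a non-trivial endomorphism in level $n$, and so $\varphi(s)\neq n$. As this holds for all $n\neq s$, we have $\varphi(s)=s$.

It follows that $\varphi$ fixes all generators at $s$, except for the vertices in level $3$, on which it acts by a map $\varphi_s\colon\Phi(a)\to\Phi(b)$. In $R_3(b)$, a product $vv'$ of two vertices equals $xy$ only if $(v,v')$ is an edge. Hence $\varphi_s$ is a graph morphism.

For $s\neq s'$, the morphisms $\varphi(e_{ss'})$ and $\varphi(e_{s's})$ have length at least $1$, and their composite has length $2$. So $\varphi(e_{ss'})=e_{ss'}$, the only morphism $s\to s'$ of length $1$. Applying $\varphi$ to the relations $e_{ss'}v=ve_{ss'}$, for $v\in\Phi(a)$, gives $\varphi_s=\varphi_{s'}$. Since $\Phi$ is full, this common graph morphism is $\Phi(u)$ for some $u\colon a\to b$. Then $\varphi$ and $G(u)$ agree on the generators of Lemma~\ref{Garch}, and so $\varphi=G(u)$.
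\end{proof}

\section{Categorical models of presentable \texorpdfstring{$\infty$}{infinity}-categories}\label{sec:main}

We now complete the proof of Theorem~\ref{thmA}. In Section~\ref{sec:pres}, we adapt Dugger's presentations of homotopy theories by generators and relations \cite{Dugger}, so that the generators form a category $\sB^+$. In Section~\ref{sec:class}, we deduce the classification and give examples.

\subsection{Presentations with constant maps}\label{sec:pres}

For a functor $q$ between small $\infty$-categories, we write $q^*$ for the restriction functor on presheaves of spaces and $q_!$ for its left adjoint. Both preserve colimits. So $q^*$ is fully faithful as soon as the counit $q_!q^*\yo(z)\to\yo(z)$ is an equivalence for all $z$.

\begin{lemma}\label{pres1}
Let $\cC$ be a presentable $\infty$-category in which every object is initial or has a point. Then $\cC$ is an accessible localization of $\cP(\sD)$, for a small ordinary category $\sD$ which has a terminal object and in which every object has a point.
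\end{lemma}

\begin{proof}
Choose a regular cardinal $\kappa$ such that $\cC$ is $\kappa$-compactly generated and its terminal object is $\kappa$-compact. Let $\cC^0\subseteq\cC^\kappa$ be the full subcategory of $\kappa$-compact objects having a point. Every $X\in\cC$ is the colimit of the canonical diagram indexed by $\cC^\kappa_{/X}$. This diagram either coincides with the one indexed by $\cC^0_{/X}$, or is obtained from it by adding an initial vertex whose value is the initial object. This does not change the colimit. So the restricted Yoneda functor $\cC\to\cP(\cC^0)$ is fully faithful, and it exhibits $\cC$ as an accessible localization.

Present $\cC$ by a simplicial model category $\sM$ in which all objects are cofibrant; see \cite[Proposition A.3.7.6]{HTT} and \cite{Dugger}. Choose a small full subcategory $\sD$ of the ordinary category of fibrant objects of $\sM$ which contains the terminal object, is closed under the cotensors $z\mapsto z^{\Delta[k]}$, and has essential image $\cC^0$ in $\cC$. Every object of $\sD$ has a point, since it is fibrant and the terminal object is cofibrant.

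It remains to see that $q^*$ is fully faithful for the functor $q\colon\sD\to\cC^0$; compare \cite[Proposition 1.3.4.7]{HA}. For $z\in\sD$, the presheaf $q^*\yo(qz)$ is given by the simplicial mapping spaces $\mathrm{Map}_\sM(-,z)$. Their $k$-simplices are represented by $z^{\Delta[k]}$, and so
\[ q^*\yo(qz)\simeq\colim_{[k]\in\Delta^\op}\yo(z^{\Delta[k]}), \]
where the unit $\yo(z)\to q^*\yo(qz)$ is the map from the term $k=0$. The functor $q$ sends $z^{\Delta[\bullet]}$ to a diagram of equivalences, and $\Delta^\op$ is weakly contractible. So $q_!$ inverts this unit, and the counit at $\yo(qz)$ is an equivalence by the triangle identity.
\end{proof}

\begin{lemma}\label{pres2}
Let $\sD$ be a small category with a terminal object $1$, in which every object has a point. There are a labelled category $\sB$ and a functor $q\colon\sB^+\to\sD$ such that $q^*\colon\cP(\sD)\to\cP(\sB^+)$ is fully faithful.
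\end{lemma}

\begin{proof}
For $z\in\sD$, set $P_z\coloneqq\sD(1,z)$. Let $I_z$ be the poset of partial functions from $\Lambda$ to $P_z$ with finite non-empty domain, ordered by extension. It is the face poset of the join of infinitely many copies of the non-empty set $P_z$, so it is weakly contractible.

The objects of $\sB$ are the pairs $(z,p)$ with $z\in\sD$ and $p\in I_z$, labelled by the domain of $p$. A morphism $(x,p_0)\to(z,p)$ is a morphism $u\colon x\to z$ with $up_0\leq p$. We set $q(z,p)=z$, $q(*)=1$, and $q(u)=u$. We let $q$ send $c_s\colon a\to(z,p)$ to the composite of $q(a)\to1$ with $p(s)\colon1\to z$. This defines a functor $q\colon\sB^+\to\sD$.

For $z\in\sD$, consider the object $Y_z\coloneqq\colim_{p\in I_z}\yo(z,p)$ of $\cP(\sB^+)$. The functor $q$ induces a map $\theta_z\colon Y_z\to q^*\yo(z)$. Its transpose
\[ q_!Y_z\simeq\colim_{p\in I_z}\yo(z)\to\yo(z) \]
is an equivalence, since $I_z$ is weakly contractible. To see that the counit at $\yo(z)$ is an equivalence, it therefore suffices to show that $q_!\theta_z$ is one.

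We first compute $Y_z$. For $a=(x,p_0)$, the functor $p\mapsto\sB^+(a,(z,p))$ on $I_z$ is a coproduct of corepresentable functors. There is one summand $I_z(up_0,-)$ for each $u\in\sD(x,z)$, and one summand $I_z(p_1,-)$ for each $p_1\in I_z$ whose domain is a singleton. For $a=*$, only the latter summands appear. As a corepresentable functor has contractible homotopy colimit, $Y_z$ is a presheaf of sets, with
\[ Y_z(x,p_0)=\sD(x,z)\amalg(\Lambda\times P_z)\quad\text{and}\quad Y_z(*)=\Lambda\times P_z. \]
Both $Y_z$ and $\theta_z$ are natural in $z$, so we have a commutative square of presheaves of sets
\[\begin{tikzcd}
P_z\times Y_1\ar[r]\ar[d,"\id\times\theta_1"'] & Y_z\ar[d,"\theta_z"]\\
P_z\times q^*\yo(1)\ar[r] & q^*\yo(z).
\end{tikzcd}\]
At $*$, both horizontal maps are bijections. At $(x,p_0)$, the bottom map $P_z\to\sD(x,z)$ is injective because $x$ has a point, and the top map is its coproduct with the identity of $\Lambda\times P_z$. So the square is a pushout along a monomorphism, and hence a pushout in $\cP(\sB^+)$.

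Finally, we have $q^*\yo(1)=\yo(*)$, as both are terminal. So $q_!\theta_1$ is a map between two objects equivalent to the terminal presheaf $\yo(1)$, and it is an equivalence. Since $q_!$ preserves coproducts and pushouts, $q_!\theta_z$ is an equivalence as well.
\end{proof}

\subsection{The classification}\label{sec:class}

The following result contains Theorem~\ref{thmA}.

\begin{theorem}\label{classification}
Let $\sK$ be $\Cat$ or $\DblCat$ or, more generally, the category of $m$-fold categories for $1\leq m<\infty$ or of strict $m$-categories for $1\leq m\leq\infty$. A presentable $\infty$-category $\cC$ is presented by a model structure on $\sK$ if and only if every object of $\cC$ is initial or has a point. In this case, the model structure can be chosen left proper and combinatorial.
\end{theorem}

\begin{proof}
Every object of $\sK$ is empty or has a point. For any model structure on $\sK$, the functor $\sK\to\sK_\infty$ is essentially surjective and preserves the initial and terminal objects. So the condition is necessary.

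Conversely, suppose that it holds. By Lemmas~\ref{pres1} and~\ref{pres2}, there are a labelled category $\sB$ and fully faithful accessible right adjoints
\[ \cC\to\cP(\sD)\to\cP(\sB^+). \]
Hence $\cC$ is presented by $\sSet^{(\sB^+)^\op}_S$ for some set $S$. By Theorem~\ref{embedding}, we can apply Theorem~\ref{MSCat} with $\sA=\sB^+$, and this settles the case $\sK=\Cat$.

The other cases follow from Lemma~\ref{corefl}. For a locally presentable category $\sM$, the functor $\Cat(\sM)\to\sM$ taking an internal category to its object of objects has a fully faithful left adjoint and a right adjoint. They are given by the discrete and codiscrete internal categories. This treats $m$-fold categories by induction. For $m\geq2$, the underlying category functor $m\Cat\to\Cat$ has the inclusion as a left adjoint. It also has a right adjoint, which adds a unique $2$-cell between any two parallel morphisms.
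\end{proof}

\begin{ex}
An $(\infty,n)$-category without objects is initial, and an object determines a point. So Theorem~\ref{classification} applies to $(\infty,n)$-categories for $0\leq n\leq\infty$, where for $n=\infty$ we mean complete Segal $\Theta$-spaces. For the same reason, it applies to simplicial spaces and to Segal spaces. Hence all four homotopy theories presented on $\DblCat$ in \cite{GM} are also presented on $\Cat$.
\end{ex}

\begin{ex}
In a pointed $\infty$-category, every object has a point. So there are model structures on $\Cat$ and on $\DblCat$ presenting pointed spaces, spectra, and the derived $\infty$-category of any ring.
\end{ex}

\begin{ex}
No model structure on $\DblCat$ presents $\infty$-operads. Indeed, the operad with one color and only the identity operation is not initial, and it receives no map from the terminal operad.
\end{ex}

\section{Multiple categorical models of \texorpdfstring{$(\infty,n)$}{(infinity,n)}-categories}\label{sec:nerve}

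We finally turn to Theorem~\ref{thmB}. In Section~\ref{sec:internal}, we recall the setting of Caviglia--Horel and show that internal categories are closed under the relevant cell attachments. In Section~\ref{sec:canonical}, we apply Proposition~\ref{criterion} to the canonical nerve.

\subsection{Internal categories and pushouts}\label{sec:internal}

We work under the assumptions of \cite[Assumption 1.1]{CH}. Namely, $\sX$ is a locally presentable category and $\sA\subseteq\sX$ is a small dense full subcategory such that $\sX(a,-)$ preserves coproducts and filtered colimits for every $a\in\sA$. We can then regard $\sX$ as a full subcategory of $\Set^{\sA^\op}$ which contains the representables and is closed under limits, coproducts, and filtered colimits.

\begin{notation}
We identify $\Cat(\sX)$ with the full subcategory of $\Cat^{\sA^\op}$ on those $\bA$ whose presheaves $\bA_0$ of objects and $\bA_1$ of morphisms lie in $\sX$. We write $\Pos(\sX)\subseteq\Cat(\sX)$ for the full subcategory of those $\bA$ taking values in posets. Both are closed in $\Cat^{\sA^\op}$ under limits, coproducts, and filtered colimits, so they are reflective and locally presentable by \cite[Theorem 2.48]{AR}. Applying the usual nerve $N\colon\Cat\to\sSet$ levelwise gives on each of them a fully faithful right adjoint $\bN$ with values in $\sSet^{\sA^\op}$.
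\end{notation}

Write $P\subseteq Q$ for one of Thomason's generating cofibrations $c\Sd^2\partial\Delta[k]\to c\Sd^2\Delta[k]$, where $c\dashv N$ and $\Sd\dashv\Ex$ is the subdivision adjunction. It is a Dwyer map of posets by \cite[Proposition 4.2]{Thomason}. This means that $P$ is down-closed and that each element $z$ of the up-closure $W$ of $P$ has a largest element $r(z)$ of $P$ below it.

The next lemma plays the role of the pushout computations for double categories in \cite[Theorem 10.7]{FPP} and \cite[\S3.2]{GM}.

\begin{lemma}\label{dwyer}
The subcategories $\Cat(\sX)$ and $\Pos(\sX)$ of $\Cat^{\sA^\op}$ are closed under pushouts along the maps $\yo(a)\times P\to\yo(a)\times Q$, for $a\in\sA$.
\end{lemma}

\begin{proof}
Let $D$ be a set and $f\colon D\times P\to C$ be a functor. We recall from \cite[Lemma 2.5]{BMOOPY} the description of the pushout $C'$ of $f$ along $D\times P\subseteq D\times Q$. Its objects are those of $C$ and of $D\times(Q\setminus P)$, and these form two full subcategories. There are no morphisms from the second to the first, and
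\[ C'(x,(d,z))=\begin{cases}C(x,f(d,r(z)))&\text{if }z\in W\setminus P,\\ \emptyset&\text{if }z\notin W.\end{cases} \]
In particular, $C'$ is a poset if $C$ is one. This description is natural in $(C,D,f)$. So the pushout $\bA'$ of a map $f\colon\yo(a)\times P\to\bA$ satisfies
\[ \bA'_0=\bA_0\amalg\coprod_{z\in Q\setminus P}\yo(a)\quad\text{and}\quad\bA'_1=\bA_1\amalg\coprod_{z\leq z'\text{ in }Q\setminus P}\yo(a)\amalg\coprod_{z\in W\setminus P}\bA_1\times_{\bA_0}\yo(a), \]
where the pullbacks are taken along the target map and $f(-,r(z))$. These presheaves lie in $\sX$, as it is closed under pullbacks and coproducts.
\end{proof}

\subsection{The canonical nerve}\label{sec:canonical}

\begin{theorem}\label{general}
Let $\sK$ be $\Cat(\sX)$ or $\Pos(\sX)$, and let $S$ be a set of maps in $\sSet^{\sA^\op}$. There is a left proper, combinatorial model structure on $\sK$ with generating cofibrations
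\[ I=\{\yo(a)\times(c\Sd^2\partial\Delta[k]\to c\Sd^2\Delta[k])\mid a\in\sA,\ k\geq0\}, \]
such that $\bN\colon\sK\to\sSet^{\sA^\op}_S$ creates the weak equivalences and induces an equivalence of underlying $\infty$-categories.
\end{theorem}

\begin{proof}
We check the conditions of Proposition~\ref{criterion}. If $p$ has the right lifting property against $I$, then each $\Ex^2Np(a)$ is a trivial fibration. The natural weak equivalence $\id\Rightarrow\Ex^2$ then gives (i). By Lemma~\ref{dwyer}, a pushout in $\sK$ along a map in $I$ is levelwise a pushout in $\Cat$ along a Dwyer map. Its nerve is a homotopy pushout by \cite[Proposition 4.3]{Thomason}, which gives (ii). Condition (iii) holds since $\bN$ preserves coproducts and filtered colimits. Finally, $\yo(a)\times\Delta[k]$ is the image of $\yo(a)\times[k]\in\sK$ under the fully faithful functor $\bN$, so the unit in (iv) is invertible.
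\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
For $n<\infty$, the pairs $\Delta^n\subseteq\Cat^{(n)}$ and $\Theta_n\subseteq n\Cat$ satisfy our assumptions; see \cite[\S3]{CH}. For $n=\infty$, the subcategory $\Theta_\infty=\Theta$ is dense by \cite{Berger}, and its objects are connected and finitely presentable. We apply Theorem~\ref{general}, taking for $S$ the set of maps defining $n$-fold complete Segal spaces, respectively complete Segal $\Theta_n$-spaces; see \cite{BSP,RezkTheta}.
\end{proof}

\begin{rem}
For $\Delta\subseteq\Cat$, the cofibrations and weak equivalences in Theorem~\ref{general} are those of \cite[\S4.2 and \S6]{GM}, so we recover the model structures on $\DblCat$ constructed there. For the dendroidal category $\Omega$ inside colored operads, which also satisfies our assumptions by \cite[\S3]{CH}, we find that internal categories to colored operads model complete dendroidal Segal spaces, and so $\infty$-operads.
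\end{rem}

\end{document}
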